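\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathsf{E}}
\newcommand\Prob{\mathsf{P}}
\newcommand\Id{\mathrm{Id}}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}
\newtheorem*{lemmaC}{Lemma C}

\DeclareMathOperator\rank{rank}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\Ent{Ent}

\title{On the number of large elements in low-rank approximations of the
identity matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Let $2\le n\le N$. We call a real $N\times N$ matrix $A$ \emph{admissible} if
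\begin{equation}
    \label{adm}
    \rank A\le n,\qquad \max_{1\le i,j\le N}|A_{i,j}-\delta_{i,j}|\le 1/3.
\end{equation}
The least error attainable with rank $n$ is the Kolmogorov width
$d_n(B_1^N,\ell_\infty^N)$; see~\cite{K74,Gl86}, and~\cite{A09} for its uses in
combinatorics. Admissible matrices exist when $n\ge C\log N$ and do not exist
when $n<c\log N$. (Logarithms are natural; $c$ and $C$ denote positive absolute
constants.)

We ask how many elements of an admissible matrix have to be large. Put
$$
F_A^*(\gamma):=N^{-2}|\{(i,j)\colon |A_{i,j}|>\gamma\}|.
$$
The inequality $\sum A_{i,j}^2\ge(\tr A)^2/n$ shows that
$F_A^*(cn^{-1/2})\ge c/n$; for nonzero elements a bound of this order holds over
any field~\cite{GRW18}. B.S.~Kashin asked whether $c/n$ can be replaced by a
constant when $n\asymp\log N$. Malykhin~\cite{M25} confirmed this by proving that
\begin{equation}
    \label{old}
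    F_A^*\bigl(c\max\{n^{-3/2}\log N,\,n^{-1}\}\bigr)
    \ge c\,\frac{\log N}{n\log(2+n/\log N)}.
\end{equation}
He also observed that there are admissible matrices with
$F_A^*(0)\asymp n^{-1}\log N$.

We find the exact order of the proportion for all $n$ and $N$, with the threshold
$cn^{-1/2}$. In general it is neither of these two expressions. Denote
$$
D:=\min\left\{\log N,\ \frac{\log^2N}{\log^2n}\right\}.
$$

\begin{theorem}
    {\rm(i)} Every admissible matrix $A$ satisfies
    \begin{equation}
        \label{main}
        F_A^*(cn^{-1/2})\ge c\,\frac{D}{n}.
    \end{equation}
    Moreover,
    \begin{equation}
        \label{moment}
        \frac1{N^2}\sum_{i,j}\min\{A_{i,j}^2,\,D^{-1}\}\ge\frac cn.
    \end{equation}
    {\rm(ii)} If admissible matrices exist, then one of them has
    $F_A^*(0)\le CD/n$.
\end{theorem}

\begin{corollary}
    Whenever admissible matrices exist, the minimum of $F_A^*(\gamma)$ over them
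    is of order $D/n$, uniformly in $0\le\gamma\le cn^{-1/2}$. In particular,
    this is the order of the least proportion of nonzero elements.
\end{corollary}
Compared with~\eqref{old}, the threshold gains a factor of order
$\min\{n/\log N,\,n^{1/2}\}$, and the proportion gains a factor of order
$$
\min\{\log(2+n/\log N),\ \log N/\log n\}.
$$
The threshold alone is not hard to improve: one can run the argument
of~\cite{M25} with a volumetric spanner~\cite{HK16}, a tool applied to other
widths in~\cite{M26}. The main work concerns the proportion.

\begin{corollary}
    If $\log N\ge\log^2n$, then an admissible matrix has at least
    $cN^2n^{-1}\log N$ elements of absolute value greater than $cn^{-1/2}$.
\end{corollary}
In this range block-diagonal matrices are optimal. When $\log N=o(\log^2n)$ they
are not, and Gram matrices of sparse vectors take their place.

The proof relies on three known facts. We write $|\cdot|$ for the Euclidean norm
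and for cardinality, $\|\cdot\|$ for the operator norm, and $\preceq$ for the
order on symmetric matrices. By $X_{J,K}$ we denote a submatrix, $X_J:=X_{J,J}$,
and $a_J$ is the restriction of a vector $a$ to $J$.

\begin{lemmaA}[\cite{BSS12}]
    Let $\zeta^1,\ldots,\zeta^M\in\R^n$ and $X=\sum\zeta^k(\zeta^k)^T$. There are
    weights $s_k\ge0$, at most $Cn$ of them nonzero, such that
    $0.9X\preceq\sum s_k\zeta^k(\zeta^k)^T\preceq1.1X$.
\end{lemmaA}

\begin{lemmaB}[\cite{BT91}; see {\cite[\S3]{T08}}]
    There are absolute constants $\rho\in(0,1)$ and $M_0$ with the following
    property. Let $X$ be an $M\times M$ matrix with $M\ge M_0$, $\|X\|=1$ and
    $\max|X_{k,l}|\le(\log M)^{-2}$. If a random set $J$ contains each index
    independently with probability $\rho$, then $\E\|X_J\|\le1/10$.
\end{lemmaB}
This is the random paving theorem of Bourgain and Tzafriri. It matters for us that
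$\rho$ does not depend on $M$.

\begin{lemmaC}
    A square matrix of rank at most $k$ that differs from the identity by at most
    $2/5$ in every element has order at most $15^k$.
\end{lemmaC}
Indeed, its columns are $1/5$-separated in $\ell_\infty$ and have norm at most
$7/5$, so it suffices to compare volumes.

The lower bound will follow from the next statement.

\begin{proposition}
    There are absolute constants $\beta>0$, $d_0$ and $C_0\ge1$ such that the
    following holds. Let $d\ge d_0$ and $\varphi(s):=\min\{s^2,1/d\}$. If an
    admissible matrix satisfies $N^{-2}\sum\varphi(A_{i,j})\le\beta^2/n$, then
    $$
    \log N\le C_0(d+\sqrt d\log n).
    $$
\end{proposition}

As in~\cite{M25}, we describe each row by $O(n)$ coordinates, of which at most $d$
are large. We then find a big principal submatrix that is close to a matrix of
rank $O(d)$, and apply Lemma~C. In~\cite{M25} the submatrix is obtained by fixing
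the positions of the large coordinates, at the cost of a factor of about
$\binom nd$. We avoid this loss as follows. First we choose the coordinates to be
given by almost orthogonal vectors (Lemmas~\ref{coupling} and~\ref{frame}). Then
the large coordinates of a row gather in clusters, and only $O(\sqrt d)$ clusters
have to be located (Lemmas~\ref{balls}--\ref{reference}). This costs
$\exp O(d+\sqrt d\log n)$. The rest is done by random paving and costs
$\exp O(d)$ (Lemma~\ref{subspace}).

We begin the proof of the Proposition. The constants in $O(\cdot)$ are absolute
and do not depend on $\beta$. We choose $\beta$ small and then $d_0$ large in terms
of $\beta$; inequalities such as $d^{-1/4}\le\beta$ are used without comment. Note
that $\varphi(s+t)\le2\varphi(s)+2\varphi(t)$.

Remove every index for which the mean of $\varphi$ over the corresponding row or
column exceeds $4\beta^2/n$. At least half of the indices remain. So we may assume
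that
\begin{equation}
    \label{lines}
    \frac1N\sum_j\varphi(A_{i,j})\le\frac{8\beta^2}n\quad\mbox{for all $i$},
    \qquad
    \frac1N\sum_i\varphi(A_{i,j})\le\frac{8\beta^2}n\quad\mbox{for all $j$}.
\end{equation}
Decreasing $n$, we may assume that $\rank A=n$. By Lemma~C we may also assume that
$n>d$.

Write $A_{i,j}=\langle x^i,y^j\rangle$ with $x^i,y^j\in\R^n$, and let
$\Sigma:=N^{-1}\sum y^j(y^j)^T$; this matrix is invertible. For a pair of indices
$\omega=(j,j')$ put $\eta^\omega:=y^j-y^{j'}$. A \emph{coupling} is a probability
measure $\pi$ on pairs whose two marginals are uniform. Let
$$
\Ent\pi:=\sum_\omega\pi(\omega)\log(N^2\pi(\omega))\ge0,
\qquad \tau:=d^{1/3}\log n,\qquad R:=\frac nd\,\Sigma.
$$
The first lemma is close in spirit to Eldan's decompositions of measures with a
log-determinant bound on the entropy~\cite{E20}.

\begin{lemma}
    \label{coupling}
    The vectors $x^i,y^j$ and a coupling $\pi$ can be chosen so that
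    $\Ent\pi=O(\sqrt d\log n)$ and the random vector $\eta=\eta^\omega$,
    $\omega\sim\pi$, satisfies
    $$
    n\,\E\eta\eta^T+R=\Id,\qquad
    \Prob(|\langle\eta,z\rangle|>s|z|)\le2e^{-\tau s^2}
    \quad(z\in\R^n,\ s>0).
    $$
\end{lemma}
\begin{proof}
Put $Y_\pi:=\E_\pi\eta\eta^T+\Sigma/d$, and let $\pi$ minimize
$$
\Ent\pi+\frac\tau n\log\det Y_\pi
$$
over all couplings. We have $Y_\pi\succeq\Sigma/d$. The uniform measure has zero
$\Ent$, and its matrix is $\preceq(2+1/d)\Sigma$. Hence
$\Ent\pi\le\tau\log(2d+1)=O(\sqrt d\log n)$.

A linear change of the $y^j$, with the dual change of the $x^i$, adds a constant
to the functional. So we may assume that $Y_\pi=\Id/n$, which is the required
identity. By concavity,
$$
\log\det Y_{\pi'}\le\log\det Y_\pi+n\tr(Y_{\pi'}-Y_\pi)
$$
for every coupling $\pi'$. Therefore $\pi$ also minimizes
$\Ent\pi'+\tau\E_{\pi'}|\eta|^2$. This functional is strictly convex and is
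invariant under swapping $j$ and $j'$, so $\pi$ is symmetric. Also $\pi>0$,
because $t\log t$ has derivative $-\infty$ at zero. Lagrange multipliers now give
the usual form of an entropic transport plan:
$$
\pi(j,j')=\theta_j\theta_{j'}\exp(-\tau|y^j-y^{j'}|^2),\qquad\theta_j>0.
$$
The Gaussian kernel is positive definite and translation invariant. Apply the
Cauchy--Schwarz inequality for this kernel to the measure with masses $\theta_j$
at the points $y^j$ and to its shift by $z$. We get
$$
\sum_{j,j'}\theta_j\theta_{j'}\exp(-\tau|y^j-y^{j'}-z|^2)\le1,
$$
that is, $\E\exp(2\tau\langle\eta,z\rangle)\le\exp(\tau|z|^2)$. The tail bound
follows by Markov's inequality.
\end{proof}

From now on $\omega$ is distributed according to this $\pi$. Since
$A_{i,j}^2\le2d\varphi(A_{i,j})$, it follows from~\eqref{lines} that
\begin{equation}
    \label{ridge}
    \langle Rx^i,x^i\rangle=\frac{n}{dN}\sum_jA_{i,j}^2\le16\beta^2
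    \quad\mbox{for all $i$}.
\end{equation}
Put $\mu:=d^{-1/7}$.

\begin{lemma}
    \label{frame}
    There are pairs $\omega_1,\ldots,\omega_{m_0}$, $m_0=O(n)$, and numbers
    $0<\lambda_k\le1/80$ such that the vectors
    $u^k:=\sqrt{\lambda_k}\,\eta^{\omega_k}$ satisfy
    $$
    |u^k|^2\le\frac1{80},\qquad
    |\langle u^k,u^l\rangle|\le\mu\quad(k\ne l),\qquad
    \Bigl\|\sum_ku^k(u^k)^T+R-\Id\Bigr\|\le\frac14.
    $$
\end{lemma}
\begin{proof}
Let $\zeta:=(\eta,\xi)\in\R^{2n}$, where $\xi$ is independent of $\eta$ and is
uniformly distributed over the $2n$ signed coordinate vectors. Then
$$
Q:=n\,\E\zeta\zeta^T=\diag(\Id-R,\Id),\qquad\|Q\|=1,
$$
and $\E|\zeta|^4=O(n^2)$ by Lemma~\ref{coupling}. Take $100$ independent samples,
each consisting of $n^5$ independent copies of $\zeta$. For one sample, the matrix
$X:=n^{-4}\sum\zeta\zeta^T$ satisfies
$$
\E\|X-Q\|^2\le\E\tr(X-Q)^2\le n^{-3}\E|\zeta|^4=O(1/n).
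$$
For two different copies, the inequality
$|\langle\eta,\eta'\rangle|\le\mu|\eta'|$ fails with probability at most
$2e^{-\tau\mu^2}=2n^{-d^{1/21}}$. So we can fix the samples in such a way that
$\|X-Q\|\le0.1$ for each of them, and this inequality holds for any two of the
$100n^5$ copies.

By Lemma~A, each sample has $O(n)$ members $\zeta^k=(\eta^{\omega_k},\xi^k)$ and
weights $s_k>0$ with $\|\sum s_k\zeta^k(\zeta^k)^T-Q\|\le1/4$. In particular,
$s_k(|\eta^{\omega_k}|^2+1)\le5/4$. Unite the $100$ selections and put
$\lambda_k:=s_k/100$. Then $\lambda_k\le1/80$, $|u^k|^2\le1/80$, and
$|\langle u^k,u^l\rangle|\le\sqrt{\lambda_k}\,\mu|u^l|\le\mu$. The last assertion
is obtained by averaging the upper left blocks.
\end{proof}

Let $U$ be the $n\times m$ matrix, $m:=m_0+n$, formed by $u^1,\ldots,u^{m_0}$
followed by the columns of $R^{1/2}$. The indices $k\le m_0$ will be called
\emph{main}. We have $\frac34\Id\preceq UU^T\preceq\frac54\Id$. Put
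$$
G:=U^TU,\quad \Pi:=U^T(UU^T)^{-1}U,\quad
a^i:=U^Tx^i,\quad g^\omega:=U^T(UU^T)^{-1}\eta^\omega.
$$
Then $\Pi$ is an orthogonal projection in $\R^m$, $\Pi\preceq\frac43G$,
$\|G\|\le\frac54$, $\Pi a^i=a^i$, and
\begin{equation}
    \label{repr}
    \langle a^i,g^\omega\rangle=A_{i,j}-A_{i,j'},\qquad\omega=(j,j').
\end{equation}
Also $\E|g^\omega|^2\le\frac43\E|\eta|^2\le\frac43$. Call $\omega$
\emph{exceptional} if $|g^\omega|>20$; this has probability at most $1/300$. We
redefine $g^\omega:=0$ for exceptional $\omega$, so that~\eqref{repr} remains true
for all other pairs. By Lemma~\ref{coupling} and~\eqref{lines}, the random vector
$g=g^\omega$ satisfies
\begin{equation}
    \label{gprop}
    |g|\le20,\qquad \E gg^T\preceq\frac{4}{3n}\Id,\qquad
    \E\varphi(\langle a^i,g\rangle)\le\frac{32\beta^2}n\quad\mbox{for all $i$}.
\end{equation}

We say that a graph on $\{1,\ldots,m\}$ \emph{carries} a symmetric matrix $X$ if
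$|X_{k,l}|\le d^{-12}$ for all distinct nonadjacent $k,l$. If the rows of $X$ have
Euclidean norm at most $d$, then the smallest graph carrying $X$ has degrees at
most $d^{26}$. Let $\Gamma_0$ be the smallest graph that carries the four matrices
$$
\Pi,\qquad G,\qquad (n\,\E g_kg_l)_{k,l},\qquad(n\,\E g_k^2g_l^2)_{k,l}.
$$
Their rows have norm $O(1)$; for the last matrix use
$\sum_l\E g_k^2g_l^2\le400\,\E g_k^2$. So the degrees of $\Gamma_0$ are at most
$4d^{26}$. Put $r:=\lceil\log_2d\rceil+2$.

\begin{lemma}
    \label{balls}
    For at least $0.99N$ indices $i$ there are a vector $w^i\in\R^m$ and a set
    $Z_i\subset\{1,\ldots,m\}$ such that
    $$
    |a^i-w^i|=O(\beta),\quad\|w^i\|_\infty\le1,\quad
    |\supp w^i|\le d,\quad|Z_i|\le10d^{6/7},
    $$
    and every point of $\supp w^i$ is main and lies within distance $r$ of $Z_i$
    in $\Gamma_0$.
\end{lemma}
\begin{proof}
A main coordinate $a^i_k$ is the difference of two elements of the $i$th row,
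multiplied by $\sqrt{\lambda_k}$. Hence $|a^i_k|\le1$, and by~\eqref{lines} the
mean over $i$ of $\sum_{k\le m_0}\varphi(a^i_k)$ is $O(\beta^2)$. So this sum is
$O(\beta^2)$ for at least $0.99N$ indices. Fix such an $i$, write $a=a^i$, and let
$$
\Lambda:=\{k\le m_0\colon|a_k|>d^{-1/2}\}.
$$
Then $|\Lambda|=O(\beta^2d)$, so $|\Lambda|\le d$ and $|a_\Lambda|\le\sqrt d$. In
view of~\eqref{ridge}, the part of $a$ outside $\Lambda$ has norm $O(\beta)$.

Let $K$ consist of the points of $\Lambda$ that have at least $1/(10\mu)$
neighbours in $\Lambda$, and let $J:=\Lambda\setminus K$. By Lemma~\ref{frame},
the absolute row sums of $G_J$ are at most $1/80+1/10+d^{-11}\le1/8$. Thus
$\|\Pi_J\|\le1/6$. In $\Pi_\Lambda$ replace by zeros all elements that correspond
to distinct nonadjacent points, and call the result $P$. Then
$\|P-\Pi_\Lambda\|\le d^{-11}$ and $\|P_J\|\le1/2$. The identity $a=\Pi a$ gives
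$$
a_J=P_Ja_J+P_{J,K}a_K+e,\qquad|e|=O(\beta).
$$
Iterating it $t:=r-2$ times, we obtain
$$
\Bigl|a_J-\sum_{s=0}^{t-1}(P_J)^sP_{J,K}a_K\Bigr|
\le2^{-t}\sqrt d+2|e|=O(\beta).
$$
The sum is supported within distance $t$ of $K$. Let $w^i$ coincide with $a$ at
the points of $\Lambda$ within distance $t$ of $K$, and vanish elsewhere. Then
$|a-w^i|=O(\beta)$.

Take for $Z_i$ a maximal subset of $K$ with pairwise distances at least $3$. Its
points have disjoint neighbourhoods, whence $|Z_i|\le10\mu d=10d^{6/7}$. By
maximality, $K$ lies within distance $2$ of $Z_i$.
\end{proof}

For the remaining indices put $w^i:=0$. By~\eqref{gprop},
\begin{equation}
    \label{wsmall}
    \E\varphi(\langle w^i,g\rangle)=O(\beta^2/n)\quad\mbox{for all $i$}.
\end{equation}
Given a graph $\Gamma\supset\Gamma_0$, consider the connected components of the
subgraph induced on $\supp w^i$. The parts of $w^i$ supported on these components
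will be called the \emph{pieces} of $w^i$. The next lemma says that different
pieces cannot cancel each other in~\eqref{wsmall}.

\begin{lemma}
    \label{split}
    For any $\Gamma\supset\Gamma_0$ and any $i$, the pieces $v^1,\ldots,v^q$ of
    $w^i$ satisfy $\sum_b\E\varphi(\langle v^b,g\rangle)=O(\beta^2/n)$.
\end{lemma}
\begin{proof}
For real numbers $s_1,\ldots,s_q$, $q\le d$, with sum $s$ we have
\begin{equation}
    \label{elem}
    \sum_b\varphi(s_b)\le\varphi(s)-\sum_{b\ne b'}s_bs_{b'}
    +2d^{5/2}\sum_{b\ne b'}s_b^2|s_{b'}|.
\end{equation}
Indeed, let $\psi(t):=t^2-\varphi(t)=(t^2-1/d)_+$, and let $|s_1|$ be the largest
of the $|s_b|$. It is enough to show that $\psi(s)-\psi(s_1)$ does not exceed the
last term of~\eqref{elem}. This is clear if $\psi(s)=0$. Otherwise
$|s_1|\ge d^{-3/2}$, and
$$
\psi(s)-\psi(s_1)\le|s^2-s_1^2|\le2d|s_1|\sum_{b>1}|s_b|
\le2d^{5/2}s_1^2\sum_{b>1}|s_b|.
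$$

Now take $s_b=\langle v^b,g\rangle$. If $k$ and $l$ belong to different
components, they are not adjacent in $\Gamma_0$. Hence $|\E g_kg_l|\le d^{-12}/n$
and
$$
\E g_k^2|g_l|\le(\E g_k^2)^{1/2}(\E g_k^2g_l^2)^{1/2}\le2d^{-6}/n.
$$
There are at most $d^2$ such pairs $k,l$. Moreover,
$|s_b|\le\sum_{k\in\supp v^b}|g_k|$ and $s_b^2\le d\sum_{k\in\supp v^b}g_k^2$. So
the last two terms of~\eqref{elem} contribute at most
$(d^{-10}+4d^{-1/2})/n\le\beta^2/n$ to the expectation. It remains to
use~\eqref{wsmall}.
\end{proof}

We now show that the pieces of about $n/\sqrt d$ fixed rows represent all but
$O(\sqrt d)$ pieces of a typical row. The estimate~\eqref{leave} below is a block
version of a familiar bound for leverage scores under uniform sampling;
see~\cite{C15}.

\begin{lemma}
    \label{reference}
    There are a graph $\Gamma\supset\Gamma_0$ with degrees at most $d^{28}$ and a
    list $\mathcal V$ of at most $n^2$ vectors in $\R^m$ such that
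    \begin{equation}
        \label{refsmall}
        \sum_{v\in\mathcal V}\E\varphi(\langle v,g\rangle)=O(\beta^2d^{-1/2}),
    \end{equation}
    and for at least $0.98N$ indices $i$ we have
    \begin{equation}
        \label{decomp}
        w^i=f^i+\sum_{v\in\mathcal V}\alpha_{i,v}v+e^i,\qquad
        \sum_{v\in\mathcal V}\alpha_{i,v}^2=O(\sqrt d),\qquad|e^i|=O(d^{-1/4}),
    \end{equation}
    where $f^i$ is a sum of $O(\sqrt d)$ pieces of $w^i$.
\end{lemma}
\begin{proof}
We construct graphs $\Gamma_0\subset\Gamma_1\subset\cdots$. Suppose that
$\Gamma_s$ is given. Let $W_i$ be the matrix whose columns are the pieces of $w^i$
with respect to $\Gamma_s$. Put $\ell:=\lceil n/\sqrt d\,\rceil\le2n/\sqrt d$,
choose indices $i_0,\ldots,i_\ell$ independently and uniformly, and set
$$
T:=\frac1d\Id+\sum_{t=1}^\ell W_{i_t}W_{i_t}^T,\qquad
T':=T+W_{i_0}W_{i_0}^T,\qquad H_i:=W_i^TT^{-1}W_i.
$$
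We have $\sum_{t=0}^\ell\tr W_{i_t}^T(T')^{-1}W_{i_t}\le m$, and all the terms have
the same distribution. The term with $t=0$ equals
$\tr H_{i_0}(\Id+H_{i_0})^{-1}$. So we can fix $i_1,\ldots,i_\ell$ such that
\begin{equation}
    \label{leave}
    \frac1N\sum_i\tr H_i(\Id+H_i)^{-1}\le\frac m{\ell+1}=O(\sqrt d).
\end{equation}
Let $\Gamma_{s+1}$ be the smallest graph that contains $\Gamma_s$ and carries
$T^{-1}$. Since $\|T^{-1}\|\le d$, the degrees grow by at most $d^{26}$.

The mean number of pieces of $w^i$ lies in $[0,d]$ and does not increase with $s$.
Hence for some $s\le100d$ it drops by at most $1/100$ when we pass from $\Gamma_s$
to $\Gamma_{s+1}$. Fix this $s$ and the corresponding $T$ and $H_i$. Put
$\Gamma:=\Gamma_s$; its degrees are at most $(100d+4)d^{26}\le d^{28}$. Let
$\mathcal V$ be the list of all pieces of $w^{i_1},\ldots,w^{i_\ell}$. It has at
most $\ell d\le n^2$ members, and~\eqref{refsmall} follows from
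Lemma~\ref{split}.

For at least $0.98N$ indices $i$, the pieces of $w^i$ are the same for $\Gamma_s$
and $\Gamma_{s+1}$, and also $\tr H_i(\Id+H_i)^{-1}=O(\sqrt d)$. Fix such an $i$
and write $H=H_i$. As $\Gamma_{s+1}$ carries $T^{-1}$, the absolute values of the
off-diagonal elements of $H$ sum to at most $d^{-10}$. Removing these elements
changes $(\Id+H)^{-1}$ by at most $d^{-10}$ in norm, and the order of $H$ is at
most $d$. Consequently,
$$
\sum_b\frac{H_{b,b}}{1+H_{b,b}}=O(\sqrt d).
$$
Let $f^i$ be the sum of the pieces with $H_{b,b}>1$; there are $O(\sqrt d)$ of
them. For $z:=T^{-1}(w^i-f^i)$ we get
$$
\frac{|z|^2}d+\sum_{v\in\mathcal V}\langle z,v\rangle^2=\langle Tz,z\rangle
\le\sum_{b\colon H_{b,b}\le1}H_{b,b}+d^{-10}=O(\sqrt d).
$$
Since $w^i-f^i=Tz=z/d+\sum_v\langle z,v\rangle v$, we may take
$\alpha_{i,v}:=\langle z,v\rangle$ and $e^i:=z/d$.
\end{proof}

Call an index \emph{good} if the conclusions of Lemmas~\ref{balls}
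and~\ref{reference} both hold for it. There are at least $0.97N$ good indices.

\begin{lemma}
    \label{subspace}
    For any nonempty set $S$ of good indices there are a subset $S'\subset S$ and a
    subspace $V\subset\R^m$ such that
    $$
    |S'|\ge|S|\,e^{-O(d+\sqrt d\log n)},\qquad\dim V\le d,\qquad
    \dist(f^i,V)=O(\beta)\quad(i\in S').
    $$
\end{lemma}
\begin{proof}
Let $i$ be good. As $\Pi a^i=a^i$, we have $|(\Id-\Pi)w^i|=O(\beta)$. The vectors
$f^i$ and $w^i-f^i$ consist of different pieces, and $\Gamma$ carries $\Pi$. Hence
$|\langle(\Id-\Pi)f^i,w^i-f^i\rangle|\le d^{-10}$. Expanding $|(\Id-\Pi)w^i|^2$, we
find that
\begin{equation}
    \label{range}
    |(\Id-\Pi)f^i|=O(\beta).
\end{equation}

Next we locate $\supp f^i$. To each of its points assign a point of $Z_i$ within
distance $r$ in $\Gamma$, and let $Z_i'$ be the set of assigned points. Adjacent
points are sent to points at distance at most $2r+1$, and $\supp f^i$ has
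$O(\sqrt d)$ components. So $Z_i'$ can be ordered in such a way that all but
$O(\sqrt d)$ of its points lie within distance $2r+1$ of an earlier point. A ball
of radius $2r+1$ in $\Gamma$ has at most $\Delta=\exp O(\log^2d)$ points. With
$h:=10d^{6/7}$, the number of possible sets $Z_i'$ is therefore at most
$$
(h+1)\,m^{O(\sqrt d)}(2h\Delta)^h=\exp O(d+\sqrt d\log n).
$$
Pass to the largest subset $S_1\subset S$ on which $Z_i'$ is constant. Let $B$ be
the set of main indices within distance $r$ of this common set. Then
$\supp f^i\subset B$ for $i\in S_1$, and
$$
|B|\le h\Delta\le M:=\lceil\exp(\log^3d)\rceil.
$$

Let $X$ be the off-diagonal part of $G_B$. We have $\|X\|\le5/4$ and
$\max|X_{k,l}|\le\mu$. Let a random set $J\subset B$ contain each point
independently with probability $\rho$. We claim that $\|X_J\|\le1/4$ with
probability at least $1/2$. This is trivial if $\|X\|\le1/4$. Otherwise pad
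$X/\|X\|$ with zeros to order $M$. Its elements are at most
$4\mu\le(\log M)^{-2}$ in absolute value, so Lemma~B gives $\E\|X_J\|\le1/8$, and
the claim follows. Thus with probability at least $1/2$
$$
\|\Pi_J\|\le\frac43\Bigl(\frac14+\frac1{80}\Bigr)<\frac12.
$$

For $i\in S_1$ consider the event
$$
\supp f^i\subset J,\qquad\|\Pi_{J\setminus\supp f^i}\|\le1/2.
$$
The two conditions are independent, and the second one holds whenever
$\|\Pi_J\|\le1/2$. So the event has probability at least $\rho^d/2$. Fix $J$ for
which it occurs for all $i$ in a set $S'\subset S_1$ with
$|S'|\ge\rho^d|S_1|/2$.

Let $V\subset\R^J\subset\R^m$ be spanned by the eigenvectors of $\Pi_J$ with
eigenvalues greater than $1/2$. For $i\in S'$, no nonzero vector of $V$ can vanish
on $\supp f^i$. Hence $\dim V\le d$. Finally, $f^i$ is supported in $J$, and
$\Id-\Pi_J$ is positive semidefinite with eigenvalues at least $1/2$ on the
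orthogonal complement of $V$ in $\R^J$. By~\eqref{range},
$$
\tfrac12\dist(f^i,V)^2\le\langle(\Id-\Pi)f^i,f^i\rangle=O(\beta^2).
\qedhere
$$
\end{proof}

\begin{proof}[Proof of the Proposition]
For a pair $\omega$ put
$$
\mathcal L_\omega:=\{v\in\mathcal V\colon|\langle v,g^\omega\rangle|>d^{-1/2}\}.
$$
By~\eqref{refsmall}, with probability at least $0.99$ we have
$\sum_v\varphi(\langle v,g^\omega\rangle)=O(\beta^2d^{-1/2})$, and then
\begin{equation}
    \label{column}
    |\mathcal L_\omega|\le\sqrt d,\qquad
    \sum_{v\notin\mathcal L_\omega}\langle v,g^\omega\rangle^2
    =O(\beta^2d^{-1/2}).
\end{equation}
Call a pair $\omega=(j,j')$ \emph{good} if it is not exceptional,
satisfies~\eqref{column}, and $j$ is a good index. The marginals of $\pi$ are
uniform, so a pair is good with probability at least $0.95$.

Since $t\log(1/t)\le1$, the positive part of $\log(N^2\pi(\omega))$ has
expectation at most $\Ent\pi+1$. Hence $\pi(\omega)\le N^{-2}e^{10(\Ent\pi+1)}$
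with probability at least $0.9$. It follows that there are at least
$\frac12N^2e^{-10(\Ent\pi+1)}$ good pairs. So for some $j_0$ the pair $(j,j_0)$ is
good for at least $Ne^{-O(\sqrt d\log n)}$ indices $j$.

The set $\mathcal L_{(j,j_0)}$ takes at most $(n^2+1)^{\sqrt d}$ values on these
indices. Keep those with the most frequent value $\mathcal L$, and apply
Lemma~\ref{subspace} to them. We obtain a subspace $V$ and a set $S'$ with
\begin{equation}
    \label{size}
    |S'|\ge Ne^{-O(d+\sqrt d\log n)}.
\end{equation}

Let $\tilde f^i$ be the orthogonal projection of $f^i$ onto $V$. For $i,j\in S'$
put
$$
\tilde A_{i,j}:=A_{i,j_0}+\langle\tilde f^i,g^{(j,j_0)}\rangle
+\sum_{v\in\mathcal L}\alpha_{i,v}\langle v,g^{(j,j_0)}\rangle.
$$
Then $\rank\tilde A\le1+d+\sqrt d\le3d$. By~\eqref{repr}, \eqref{decomp}
and~\eqref{column},
\begin{multline*}
|A_{i,j}-\tilde A_{i,j}|\le20\bigl(|a^i-w^i|+|e^i|+|f^i-\tilde f^i|\bigr)\\
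+\Bigl(\sum_v\alpha_{i,v}^2\Bigr)^{1/2}
\Bigl(\sum_{v\notin\mathcal L}\langle v,g^{(j,j_0)}\rangle^2\Bigr)^{1/2}
=O(\beta).
\end{multline*}
For small $\beta$ this is at most $1/15$. Then $\tilde A$ differs from the identity
by at most $2/5$ in every element, and $|S'|\le15^{3d}$ by Lemma~C. Comparison
with~\eqref{size} completes the proof.
\end{proof}

\begin{proof}[Proof of the Theorem]
(i) Put $d:=D/(4C_0^2)$. Then $C_0(d+\sqrt d\log n)<\log N$. If $d\ge d_0$, the
Proposition gives $N^{-2}\sum\varphi(A_{i,j})>\beta^2/n$. This
implies~\eqref{moment}, because $\varphi(s)\le4C_0^2\min\{s^2,D^{-1}\}$. If
$d<d_0$, then $D=O(1)$, so $\min\{A_{i,j}^2,D^{-1}\}\ge cA_{i,j}^2$. In this
case~\eqref{moment} follows from
$$
\sum A_{i,j}^2\ge\frac{(\tr A)^2}n\ge\frac{4N^2}{9n}.
$$
For any $\gamma$ the left side of~\eqref{moment} is at most
$\gamma^2+F_A^*(\gamma)/D$. Taking $\gamma^2=c/(2n)$, we obtain~\eqref{main} with
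a smaller constant.

(ii) We first achieve the proportion $O(n^{-1}\log N)$. Put
$k:=\lceil40\log N\rceil$. If $n<k$, any admissible matrix will do. Otherwise take
$b:=\lfloor n/k\rfloor$ diagonal blocks of almost equal orders. Fill each block
with the Gram matrix of random vectors from $\{\pm k^{-1/2}\}^k$. By Hoeffding's
inequality, an off-diagonal element exceeds $1/3$ in absolute value with
probability at most $2e^{-k/18}$. So the matrix is admissible with positive
probability. It has $F_A^*(0)\le2/b=O(n^{-1}\log N)$.

It remains to treat the case $\log N<\log^2n$. We may assume that $n$ is large,
since otherwise $D/n\ge c$. We use graphs of polynomials, as in~\cite{KS64};
intersection matrices of small sets play a similar role in a related problem on
sparse low-rank matrices~\cite{HMST}. Put $t:=\lceil2\log N/\log n\rceil$ and
$s:=3t$, and take a prime $q\in[n/(2s),n/s]$. As $s=O(\log n)$, we have
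$q\ge\sqrt n\ge s$. Fix $s$ points of the field $\mathbb F_q$. For polynomials
$p,p'$ over $\mathbb F_q$ of degree at most $t$, let $A_{p,p'}$ be the fraction of
these points at which $p$ and $p'$ agree.

This is the Gram matrix of the normalized indicators of the graphs of the
polynomials, so its rank is at most $sq\le n$. Its diagonal elements equal $1$, and
the others lie in $[0,t/s]=[0,1/3]$. Its order is $q^{t+1}\ge N$. Two distinct
random polynomials agree at a given point with probability at most $1/q$. Hence
some principal $N\times N$ submatrix has
$$
F_A^*(0)\le\frac1N+\frac sq\le\frac{1+2s^2}n=O(D/n).
\qedhere
$$
\end{proof}

We close with two comments. Part~(i) remains true if $1/3$ in~\eqref{adm} is
replaced by any $\varepsilon<1/2$, with $c$ depending on $\varepsilon$. Apart from
numerical constants, only Lemma~C and the final choice of $\beta$ have to be
adjusted.

The threshold in~\eqref{main} cannot be raised by a large constant factor. Let
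$N=n^2$ with $n$ large, and in the last construction take $t=4$ and
$s=q\in[\sqrt n/2,\sqrt n]$. Then all off-diagonal elements are at most
$8n^{-1/2}$, so $F_A^*(8n^{-1/2})=n^{-2}$, whereas $D/n=4/n$. We have not
determined the minimum of $F_A^*(\gamma)$ for general $\gamma$ above $cn^{-1/2}$.
That question includes deciding when all off-diagonal elements can be made at most
$\gamma$, which is essentially the problem of finding the width
$d_n(B_1^N,\ell_\infty^N)$ itself.

\end{document}
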